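\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}

\begin{document}

\title[Gr\"obner bases for flow polytopes of arbitrary dimension]{Quadratic and cubic Gr\"obner bases for flow polytopes of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The flow polytope of an acyclic quiver has a regular unimodular flag triangulation whenever the weight is negative at no more than three vertices and equal to one at no more than two. Neither number can be raised. In particular, the toric ideal of every $3\times n$ transportation polytope with at most two unit column sums has a square-free quadratic initial ideal. This covers an infinite series of smooth reflexive polytopes, whose members of dimension six and eight were recently triangulated by a computer search. If the condition on the vertices of weight one is dropped, there is still a square-free initial ideal generated in degree at most three. The same bound holds for every flow polytope on a graph without a $K_5$ minor. The main idea is to slice the polytope along partial sums of the flow, and not along its values on single arrows.
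\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with Gr\"obner bases of the toric ideals of flow polytopes. The toric ideal $\I_\nabla$ of a lattice polytope $\nabla$ records the affine relations among its lattice points. For a flow polytope it is generated in degree at most three, by \cite[Theorem 9.3]{dj16}, which builds on \cite{yot}. Initial ideals are harder to control, and Domokos and Jo\'o raised the following problem.

\begin{question}[{\cite[Question 1.2]{dj}}]\label{q}
Let $\nabla$ be a flow polytope.
\begin{itemize}
\item[(i)] Is there always a Gr\"obner basis of $\I_\nabla$ of degree at most three?
\item[(ii)] When is $\I_\nabla$ generated by quadrics?
\item[(iii)] When does $\I_\nabla$ have a Gr\"obner basis of quadrics?
\end{itemize}
\end{question}

Behind (ii) and (iii) stands the conjecture of B\o gvad and Sturmfels that the toric ideal of a smooth normal polytope is generated by quadrics. Sturmfels suggested that it may even have a quadratic Gr\"obner basis (see \cite[Conjecture 2.9]{st97} and the discussion there). The strongest form of the problem asks for a \emph{quadratic triangulation}, that is, a regular unimodular triangulation whose minimal non-faces have two elements.

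Quadratic triangulations are known for flow polytopes on planar graphs (cf. \cite{lp,mms}) and for unit flows from one source to one sink \cite{dkk}. The smallest flow polytope without one is the Birkhoff polytope $B_3$, which has three sources and three sinks. From this point on, progress has been made one dimension at a time. Haase and Paffenholz \cite{hp} treated the $3\times3$ transportation polytopes, and Lenz \cite{lenz} studied smooth $3\times4$ ones. Domokos and Jo\'o \cite{dj} showed that $B_3$ is the only exception in dimension at most four. Recently Corey and Payne \cite{cp} found quadratic triangulations of all smooth reflexive polytopes of dimension at most nine. The two polytopes that resisted all their geometric constructions were $T(3,4)$ and $T(3,5)$, where $T(3,s)$ consists of the non-negative $3\times s$ matrices with row sums $s$ and column sums $3$. These needed a randomized search over height functions, assisted for $T(3,5)$ by a satisfiability solver.

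We give an explicit construction that works in every dimension and on every acyclic quiver with three supply vertices.

\begin{theorem}\label{thm:intro1}
Let $Q$ be an acyclic quiver, and let $\theta$ be a weight that is negative at no more than three vertices.
\begin{itemize}
\item[(i)] The polytope $\nabla(Q,\theta)$ has a regular unimodular triangulation whose minimal non-faces have at most three elements.
\item[(ii)] If $\theta$ takes the value $1$ at no more than two vertices, then $\nabla(Q,\theta)$ has a quadratic triangulation.
\end{itemize}
\end{theorem}

In particular $T(3,s)$ has a quadratic triangulation for every $s$, and so does every proper multiple of a polytope as in (i). Part (ii) is sharp (see Corollary~\ref{cor:iff} and Example~\ref{ex:four}). Our second result places no restriction on the weight, and it allows lower and upper bounds on the arrows.

\begin{theorem}\label{thm:intro2}
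Let $\nabla$ be a flow polytope on a graph $\Gamma$.
\begin{itemize}
\item[(i)] If $\Gamma$ has no $K_5$ minor, then $\nabla$ has a regular unimodular triangulation whose minimal non-faces have at most three elements.
\item[(ii)] Suppose that $\Gamma$ becomes planar when some pairwise non-adjacent vertices, each with three edges to three distinct neighbours, are replaced by triangles on their neighbours. Then $k\nabla$ has a quadratic triangulation for every integer $k\ge2$.
\end{itemize}
\end{theorem}

Thus Question~\ref{q}~(i) has a positive answer for both classes. Theorem~\ref{thm:claws} says when $k=1$ can be allowed in (ii), and it leads to a short proof of the main theorem of \cite{dj} (see Remark~\ref{rem:dim4}). We do not settle the conjecture for all smooth flow polytopes. Our method does not reach transportation polytopes with at least four rows and four columns, and for $3\times n$ tables with three or more unit column sums it gives only degree three.

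The proofs in \cite{hp} and \cite{dj} start by slicing along all hyperplanes on which the flow through one arrow is an integer. For $T(3,4)$ and $T(3,5)$ no refinement of this subdivision is flag \cite[Proposition 4.1]{cp}. We slice along partial sums instead. Write $s_j\in\R^3$ for the sum of the first $j$ columns of a $3\times n$ table, and cut wherever a coordinate of some $s_j$ is an integer. Within a cell each $s_j$ stays in a triangle, so the lattice points of the cell are the paths in a layered graph with at most three vertices per layer. As for the toric ideals of bipartite graphs \cite{oh99}, the only obstruction is a chordless hexagon between two layers. Such a hexagon forces the column between them to range over a unit triangle (see Proposition~\ref{prop:column}).

Several of our tools are adapted from earlier work. For two rows, slicing along partial sums is the familiar triangulation of an alcoved polytope \cite{lp}. The gluing in Section~\ref{sec:gluing} is a variant of the toric fiber product \cite{su07}, which was combined with clique sums of graphs in \cite{ss}. Section~\ref{sec:supply} uses the chimney construction of \cite{hpps} and the subdivision of Danilov, Karzanov and Koshevoy \cite{dkk}. Berggren \cite{berggren} has used framings to build unimodular triangulations for arbitrary weights; these need not be flag (see \cite{cp}).

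The toric varieties of flow polytopes are moduli spaces of thin quiver representations, and they supply many smooth examples in all dimensions (see \cite{dj16}). This makes them a natural test of the conjecture. Their toric ideals also occur in statistics, as Markov bases for ranked data \cite{yot}.

\section{Preliminaries on graphs and flow polytopes}

\subsection{Graphs.}
Graphs are finite and may have multiple edges, but no loops. We write $\chi(\Gamma)$ for the dimension of the cycle space of $\Gamma$; it does not increase on passing to a minor. The \emph{Wagner graph} $V_8$ is an $8$-cycle with its four long diagonals. It is $3$-regular, it is not bipartite, and it has no triangle. We have $\chi(K_{3,3})=4$, $\chi(V_8)=5$ and $\chi(K_5)=6$.

Wagner's theorem \cite{wagner}, \cite[Theorem 7.3.4]{diestel} states that an edge-maximal simple graph with at least four vertices and no $K_5$ minor can be built from plane triangulations and copies of $V_8$ by pasting along triangles and edges. We need the following well-known consequence.

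\begin{lemma}\label{lem:wagner}
Let $\Gamma\neq V_8$ be a simple, $3$-connected, non-planar graph with no $K_5$ minor. Then there is a set $S$ of three vertices such that $\Gamma-S$ has at least three components.
\end{lemma}

\begin{proof}
Add edges to obtain an edge-maximal graph $\Gamma'$, and consider its construction. We may assume that in each pasting both graphs have a vertex outside the common clique. If a set of vertices splits one stage of the construction into several components, then later pastings do not reconnect them. Since $\Gamma'$ is $3$-connected, no pasting is along an edge. So if $V_8$ is used at all, then $\Gamma'=V_8$, and $\Gamma=V_8$ by $3$-connectivity. Hence only plane triangulations are used.

At some stage two planar graphs are pasted along a triangle $S$ to give a non-planar graph. In one of the two, $S$ does not bound a face, so $S$ separates that graph. Therefore deleting $S$ leaves at least three components at that stage, and hence in $\Gamma'$ and in $\Gamma$.
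\end{proof}

\subsection{Quivers and flow polytopes.}
We follow the notation of \cite{dj}. A quiver $Q$ has vertex set $Q_0$ and arrow set $Q_1$, and an arrow $a$ points from $a^-$ to $a^+$. For a \emph{weight} $\theta\in\Z^{Q_0}$ and bounds $\ell,u\in\Z^{Q_1}$, the \emph{flow polytope} $\nabla(Q,\theta,\ell,u)$ consists of the $x\in\R^{Q_1}$ with $\ell\le x\le u$ and
\[
\sum_{a^+=v}x(a)-\sum_{a^-=v}x(a)=\theta(v)\qquad(v\in Q_0).
\]
Allowing negative bounds only adds translates of the usual flow polytopes. Reversing an arrow changes the sign of one coordinate, so we may speak of flow polytopes \emph{on a graph} and orient the edges as convenient. If $Q$ is acyclic, then $\nabla(Q,\theta)$ is the flow polytope with the bounds $x\ge0$ alone. The \emph{supply vertices} are those of negative weight, and the \emph{demand vertices} are those of positive weight.

Flow polytopes are lattice polytopes, and they are \emph{normal}: every lattice point of $k\nabla$ is a sum of $k$ lattice points of $\nabla$ \cite[Theorem 19.4]{schrijver}.

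\subsection{Balanced multisets.}
Let $A$ be a finite set of integer vectors. The \emph{fiber} of a finite multiset $U$ of elements of $A$ consists of all such multisets with the same cardinality and the same sum as $U$. The \emph{total} of a function on $U$ is the sum of its values, counted with multiplicity. We call $U$ \emph{balanced at} a coordinate if any two members of $U$ differ there by at most one, and \emph{balanced} if this holds at every coordinate. A \emph{unit triangle} in $\R^3$ is a set $p\pm\mathrm{conv}(e_1,e_2,e_3)$ with $p\in\Z^3$.

\begin{lemma}\label{lem:balanced}
\begin{itemize}
\item[(i)] Let $A$ be the set of lattice points of a flow polytope, and let $E\subseteq Q_1$. In each fiber, the multisets that minimize the total of $\sum_{a\in E}x(a)^2$ are exactly those that are balanced at all $a\in E$.
\item[(ii)] Let $m\le3$. A balanced multiset of vectors in $\Z^m$ with a common coordinate sum is determined by its cardinality and its sum. For $m=3$ it lies in a unit triangle, which depends only on these data.
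\end{itemize}
\end{lemma}

\begin{proof}
Let $\bar x$ be the mean of the multiset.

(i) The flow polytope with bounds $\lfloor\bar x\rfloor$ and $\lceil\bar x\rceil$ contains $\bar x$, is normal, and lies in the given polytope. So the fiber contains a balanced multiset. Integers with a given sum have the least sum of squares exactly when they differ by at most one, and the claim follows.

(ii) The vectors lie in $\lfloor\bar x\rfloor+\{0,1\}^m$. For $m\le3$ the points of $\{0,1\}^m$ with a given coordinate sum are affinely independent. For $m=3$ they form a point or the vertex set of a unit triangle.
\end{proof}

\subsection{Term orders and triangulations.}\label{sec:orders}
Identify multisets of elements of $A$ with monomials in $K[t_x\mid x\in A]$, where $K$ is a field. The toric ideal of $A$ is spanned by the differences of two monomials in the same fiber. Given a term order, a multiset is \emph{standard} if it is the smallest member of its fiber. The standard multisets are the monomials outside the initial ideal, so a submultiset of a standard multiset is standard.

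\begin{definition}
Let $D\ge2$. A term order is \emph{$D$-local} if a multiset is standard as soon as every set of at most $D$ distinct elements of it is standard.
\end{definition}

Equivalently, the initial ideal is generated by square-free monomials of degree at most $D$. A term order on a lattice polytope means one for its set of lattice points. We use two facts from \cite[Proposition 1.11, Theorem 8.3 and Corollary 8.9]{st96}.
\begin{itemize}
\item Every term order is \emph{represented} by a function $w\colon A\to\R$, in the sense that the standard multiset is the only one of least total $w$ in its fiber.
\item For a $D$-local order on a normal lattice polytope, the standard sets are the faces of a regular unimodular triangulation, whose minimal non-faces have at most $D$ elements.
\end{itemize}

The order \emph{defined by} functions $w_1,\dots,w_r$ on $A$ compares two multisets of the same cardinality first by the total of $w_1$, then by the total of $w_2$, and so on. Remaining ties are broken by the reverse lexicographic order, for a fixed total order on all integer vectors.

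\section{Gluing along three vertices}\label{sec:gluing}

\begin{lemma}\label{lem:glue}
Let $m\le3$. For $i=1,2$ let $A_i$ be a finite set of integer vectors, and let $\pi_i\colon A_i\to\Z^m$ be the projection to $m$ of the coordinates. Assume that the coordinate sum of $\pi_i(x)$ is constant on $A_i$, and that $A_i$ has a $D$-local order for which $\pi_i(U)$ is balanced whenever $U$ is standard. Then
\[
A=\{(x_1,x_2)\in A_1\times A_2\mid\pi_1(x_1)=\pi_2(x_2)\}
\]
has a $D$-local order for which both projections of a standard multiset are standard.
\end{lemma}

\begin{proof}
Let $w_i$ represent the order on $A_i$, and let $n_i\colon A_i\to\Z$ be injective. Take the order on $A$ defined by
\[
w_1(x_1)+w_2(x_2)\qquad\text{and}\qquad-n_1(x_1)\,n_2(x_2).
\]
Consider a fiber with cardinality $k$ and sum $(y_1,y_2)$, and let $U_i$ be the standard multiset in $A_i$ with cardinality $k$ and sum $y_i$. The multisets $\pi_1(U_1)$ and $\pi_2(U_2)$ are balanced and have the same sum, so they are equal by Lemma~\ref{lem:balanced}~(ii). Hence $U_1$ and $U_2$ can be paired off into a member of the fiber. These pairings are exactly the multisets that minimize the first function. By the rearrangement inequality, the second function is then minimized by a unique pairing, namely the one that is monotone in $n_1$ and $n_2$ over each point of $\Z^m$.

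So a multiset $U$ in $A$ is standard if and only if
\begin{itemize}
\item[(a)] both projections of $U$ are standard, and
\item[(b)] no two members of $U$ with the same image in $\Z^m$ are ordered oppositely by $n_1$ and $n_2$.
\end{itemize}
Suppose that every set of at most $D$ distinct elements of $U$ is standard. Then (b) holds. Every set of at most $D$ distinct elements of a projection of $U$ is the projection of such a set, so (a) holds too.
\end{proof}

Let $\Gamma^1$ and $\Gamma^2$ be edge-disjoint subgraphs of $\Gamma$ whose common vertices form a set $S$ with $|S|\le3$. Write $\widehat\Gamma^i$ for $\Gamma^i$ together with a new vertex joined once to each vertex of $S$. A flow polytope $\nabla$ on $\Gamma$ gives flow polytopes $\nabla^i$ on $\widehat\Gamma^i$ as follows.
\begin{itemize}
\item The new edges point away from $S$ in $\widehat\Gamma^1$, and towards $S$ in $\widehat\Gamma^2$. They get the bounds $-B$ and $B$ for a large integer $B$. The old arrows keep their bounds.
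\item The vertices of $S$ get weight $0$ in $\widehat\Gamma^1$. All other old weights are kept, and each new vertex gets the weight that makes the sum of the weights zero.
\end{itemize}
Let $\pi_i\colon\nabla^i\to\R^S$ be the projection to the new arrows. Its coordinate sum is constant, by the equation at the new vertex. The vector $\pi_1(x_1)$ lists the net inflows at $S$ along $\Gamma^1$. So if $\Gamma=\Gamma^1\cup\Gamma^2$, then
\begin{equation}\label{eq:fiberproduct}
\nabla\cong\{(x_1,x_2)\in\nabla^1\times\nabla^2\mid\pi_1(x_1)=\pi_2(x_2)\}.
\end{equation}

\begin{definition}
A graph is \emph{good} if every flow polytope on it has a $3$-local order whose standard multisets are balanced.
\end{definition}

\begin{corollary}\label{cor:good}
If $\Gamma=\Gamma^1\cup\Gamma^2$ as above, and $\widehat\Gamma^1$ and $\widehat\Gamma^2$ are good, then $\Gamma$ is good.
\end{corollary}

\begin{proof}
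Apply Lemma~\ref{lem:glue} to \eqref{eq:fiberproduct}.
\end{proof}

Goodness is also preserved by subdividing an edge and by adding a pendant edge or an isolated vertex. Indeed, the two values of a flow at a vertex of valency two agree up to a sign and a constant, and the value on a pendant edge is constant.

\section{Three kinds of building blocks}

The first statement is well known (cf. \cite{lp} and \cite[Theorem 3.3]{hpps}). We include the proof because we need the balancing property.

\begin{proposition}\label{prop:planar}
A flow polytope on a planar graph has a $2$-local order whose standard multisets are balanced.
\end{proposition}

\begin{proof}
Fix a plane drawing and a lattice point $x_0$ of the polytope. The integer solutions of the flow equations can be written uniquely as
\[
x(a)=x_0(a)+z(\text{region left of }a)-z(\text{region right of }a),
\]
where $z$ is an integer function on the regions that vanishes on the outer region. We use $z$ as coordinates and take the order defined by $\sum_{f,g}(z(f)-z(g))^2$.

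Consider a fiber with cardinality $k$ and sum $Y$. The points $z_i=\lfloor(Y+i)/k\rfloor$, for $i=0,\dots,k-1$, have sum $Y$. Each difference $z_i(f)-z_i(g)$ is the floor or the ceiling of $(Y(f)-Y(g))/k$, so these points lie in the polytope. It follows that the minimizers in the fiber are the multisets on which every difference $z(f)-z(g)$ varies by at most one.

For two members $z,z'$ of such a multiset, one of $z-z'$ and $z'-z$ is a $0$--$1$ vector. So the members form a chain in which each coordinate varies by at most one, and the multiset is $\{z_0,\dots,z_{k-1}\}$. Thus being standard is a condition on pairs, and it implies being balanced.
\end{proof}

\begin{proposition}\label{prop:cubicgraphs}
The graphs $K_{3,3}$ and $V_8$ are good.
\end{proposition}

\begin{proof}
Let $\nabla=\nabla(Q,\theta,\ell,u)$ be a flow polytope on one of the two graphs, and let $d\in\{4,5\}$ be the value of $\chi$. Take the order defined by $\sum_ax(a)^2$. Its standard multisets are balanced by Lemma~\ref{lem:balanced}~(i).

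Let $U$ be a multiset in which every set of at most three distinct elements is standard. Then $U$ is balanced. Let $\bar x$ be its mean, so that $U$ lies in $F=\nabla(Q,\theta,\lfloor\bar x\rfloor,\lceil\bar x\rceil)\subseteq\nabla$. The polytope $F$ is a face of a $d$-dimensional polytope $C=\nabla(Q,\theta,h,h+\mathbf 1)$ with $h\in\Z^{Q_1}$. For a multiset in $F$, its fiber in $C$ consists of the balanced members of its fiber in $\nabla$. So it suffices to show that the reverse lexicographic order on $C$ is $3$-local. After a translation, $h=0$.

The lattice polytope $C$ is cut out of the unit cube by equations, so it is compressed \cite{oh01,su06}. That is, its reverse lexicographic initial ideal $J$ is the Stanley--Reisner ideal of a unimodular triangulation. The quotient by $J$ is Cohen--Macaulay and has the Ehrhart series of $C$ as its Hilbert series. By Ehrhart reciprocity, the numerator of this series has degree $d+1-j$, where $j$ is the least positive integer such that $jC$ has a lattice point in its relative interior (see \cite[Chapters 5 and 6]{bh}). Reduction modulo a linear system of parameters shows that $J$ is generated in degrees at most $d+2-j$. It remains to prove that $j\ge d-1$.

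Let $y$ be a lattice point in the relative interior of $jC$. Every arrow lies on a cycle of the graph, so no coordinate is constant on $C$, and $1\le y(a)\le j-1$ for all $a$. For an arrow $a$ at a vertex $v$, put $\xi_v(a)=y(a)$ if $a^+=v$, and $\xi_v(a)=j-y(a)$ if $a^-=v$. The three numbers $\xi_v(a)$ lie between $1$ and $j-1$, and their sum is $\kappa_vj$ for an integer $\kappa_v$. Hence $\kappa_v\in\{1,2\}$ and $j\ge3$, which settles $K_{3,3}$.

If $j=3$, then $\xi_v(a)=\kappa_v$ for all $a$ at $v$. So $\kappa_v+\kappa_w=3$ for adjacent vertices $v$ and $w$, and the graph is bipartite. Therefore $j\ge4$ for $V_8$.
\end{proof}

The last building block is the key to the quadratic triangulations. It is again a flow polytope on $K_{3,3}$, but now three of the nine arrows are not required to be balanced. By a \emph{polygon} we mean a set
\[
\Pi=\{y\in\R^3\mid y_1+y_2+y_3=c,\ \ell\le y\le u\}\qquad(c\in\Z,\ \ell,u\in\Z^3).
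\]
It may degenerate to a segment or a point.

\begin{proposition}\label{prop:column}
Let $\Pi$ be a polygon that is not a unit triangle. For integers $\kappa$ and $B$ put
\[
X=\{(s,s')\in[-B,B]^3\times[-B,B]^3\mid s_1+s_2+s_3=\kappa,\ s'-s\in\Pi\}.
\]
Then $X$ has a $2$-local order whose standard multisets are balanced at the six coordinates of $s$ and $s'$.
\end{proposition}

\begin{proof}
The vectors $s$, $s'-s$ and $s'$ are the values of a flow on $K_{3,3}$, so Lemma~\ref{lem:balanced}~(i) applies to $X$. Put
\[
\lambda(s)=s_1+2s_2+3s_3,\qquad\mu(s')=-2s'_1-s'_2-3s'_3.
\]
Both functions are injective on the vertices of any unit triangle. Take the order defined by $\|s\|^2+\|s'\|^2$ and $-\lambda(s)\mu(s')$. Its standard multisets are balanced at $s$ and $s'$.

Let $U$ be a multiset in which every pair is standard, and let $U'$ be the standard multiset in its fiber. Suppose that $U\ne U'$. Both are balanced at $s$ and $s'$. By Lemma~\ref{lem:balanced}~(ii) they have the same multiset of components $s$ and the same multiset of components $s'$. These lie in the vertex sets $\sigma$ and $\sigma'$ of two unit triangles.

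Let $H$ be the bipartite graph with colour classes $\sigma$ and $\sigma'$, in which $s$ is joined to $s'$ when $s'-s\in\Pi$. Then $U$ and $U'$ are different multisets of edges of $H$ with the same degree at every vertex. So $H$ has a cycle whose edges belong alternately to $U$ and to $U'$. The two halves of this cycle have the same sum. The cycle cannot have length four, since its halves would be two standard pairs in one fiber. So it is a hexagon, and its halves are two perfect matchings of $H$ in which every pair is standard. All six vertices occur in $U$, so every edge of $H$ is a point of $X$.

Call two edges $(s,s')$ and $(t,t')$ an \emph{inversion} if
\[
(\lambda(s)-\lambda(t))\,(\mu(s')-\mu(t'))<0.
\]
The inversion is \emph{removable} if $(s,t')$ and $(t,s')$ are also edges of $H$. A removable inversion is not standard, because exchanging the ends keeps the first function and lowers the second. We obtain a contradiction by showing that at most one perfect matching of $H$ has no removable inversion. This is clear if $H$ is complete, so assume that it is not.

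We first locate the missing edges. Since $H$ contains a hexagon, no two of them share a vertex. A missing edge $(s,s')$ violates one of the inequalities of $\Pi$, say $s'_a-s_a<\ell_a$. Then every pair $(t,t')$ with $t_a\ge s_a$ and $t'_a\le s'_a$ is missing as well. So $s$ is the only point of $\sigma$ with $t_a\ge s_a$, and $s'$ is the only point of $\sigma'$ with $t'_a\le s'_a$. A violated upper bound gives the opposite conclusion. Therefore, for some sign $\varepsilon$,
\[
\sigma=\{p+\varepsilon e_1,\ p+\varepsilon e_2,\ p+\varepsilon e_3\},\qquad
\sigma'=\{p'-\varepsilon e_1,\ p'-\varepsilon e_2,\ p'-\varepsilon e_3\},
\]
and each missing edge is one of the three edges $d_a=(p+\varepsilon e_a,\,p'-\varepsilon e_a)$. Moreover, if $d_a$ is missing, then $\varepsilon y_a\ge\varepsilon(p'_a-p_a)-1$ for all $y\in\Pi$.

If $d_1$, $d_2$ and $d_3$ are all missing, these three inequalities confine $\Pi$ to a unit triangle. Its vertices are the differences along the other six edges, so they belong to $\Pi$. Then $\Pi$ is a unit triangle, which we have excluded. So at least one $d_a$ is an edge of $H$.

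Number the points of $\sigma$ by $1,2,3$ in increasing order of $\varepsilon\lambda$, and those of $\sigma'$ in increasing order of $\varepsilon\mu$. Write $ij$ for the pair consisting of the $i$-th point of $\sigma$ and the $j$-th point of $\sigma'$. Then inversions are the usual ones, and
\[
d_1=12,\qquad d_2=21,\qquad d_3=33.
\]
The edges $11$, $13$, $22$, $23$, $31$ and $32$ all belong to $H$. We go through the six perfect matchings of the complete bipartite graph.
\begin{itemize}
\item $\{12,21,33\}$ is not contained in $H$.
\item In $\{12,23,31\}$ the pair $12,31$ can be replaced by $11,32$.
\item In $\{13,21,32\}$ the pair $13,21$ can be replaced by $11,23$.
\item In $\{13,22,31\}$ we can replace $13,22$ by $12,23$, or $22,31$ by $21,32$, or $13,31$ by $11,33$, according to which $d_a$ is present.
\item If $33$ is present, then in $\{11,23,32\}$ the pair $23,32$ can be replaced by $22,33$. If $33$ is absent, then $\{11,22,33\}$ is not contained in $H$.
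\end{itemize}
So at most one perfect matching of $H$ has no removable inversion. This contradiction shows that $U=U'$.
\end{proof}

\section{Triangulations}

In view of Section~\ref{sec:orders}, the next theorem proves Theorem~\ref{thm:intro2}~(i).

\begin{theorem}\label{thm:K5}
Every graph without a $K_5$ minor is good.
\end{theorem}

\begin{proof}
Let $\Gamma$ be a counterexample with the least number of edges and no isolated vertex. It is not planar, by Proposition~\ref{prop:planar}. We write $\Gamma=\Gamma^1\cup\Gamma^2$ in such a way that Corollary~\ref{cor:good} gives a contradiction.

If $\Gamma$ is not $2$-connected, take $|S|\le1$, with edges on both sides. Each $\Gamma^i$ is good by minimality, and hence so is $\widehat\Gamma^i$. Thus $\Gamma$ is $2$-connected.

If $\Gamma$ has two parallel edges, let them form $\Gamma^1$. Then $\widehat\Gamma^1$ is planar, and $\widehat\Gamma^2$ is a subdivision of $\Gamma$ with one edge deleted. So both are good. If $\Gamma$ has a separating set $S$ of two vertices, split it so that both sides have a vertex outside $S$. Each side then contains a path of length at least two between the vertices of $S$. So each $\widehat\Gamma^i$ is a subdivision of a minor of $\Gamma$ with fewer edges, and is good. Thus $\Gamma$ is simple and $3$-connected.

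By Proposition~\ref{prop:cubicgraphs}, $\Gamma$ is neither $V_8$ nor $K_{3,3}$. Lemma~\ref{lem:wagner} gives a set $S$ of three vertices such that $\Gamma-S$ has at least three components. Each component is adjacent to all of $S$. As $\Gamma\ne K_{3,3}$, there are at least four components, or a component with two or more vertices, or an edge inside $S$.

In each case we can distribute the components, with their incident edges, and the edges inside $S$ between $\Gamma^1$ and $\Gamma^2$ so that each side gets a component and more than three edges. Contracting a component of the other side shows that $\widehat\Gamma^i$ is a minor of $\Gamma$. It has fewer edges than $\Gamma$, so it is good.
\end{proof}

Let $\nabla$ be a flow polytope on $\Gamma$, and let $z$ be a vertex of valency three with three distinct neighbours. Orient its edges away from $z$. The bounds on these three arrows and the flow equation at $z$ define a polygon $\Pi_z$. We call $z$ \emph{flexible} if $\Pi_z$ is not a unit triangle. For a set $Z$ of pairwise non-adjacent vertices of this valency type, let $\Gamma^Z$ be the simple graph obtained by deleting $Z$, joining any two neighbours of each $z\in Z$, and merging parallel edges.

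\begin{theorem}\label{thm:claws}
Let $\nabla$ be a flow polytope on $\Gamma$, and let $Z$ be a set of pairwise non-adjacent flexible vertices such that $\Gamma^Z$ is planar. Then $\nabla$ has a $2$-local order whose standard multisets are balanced at all arrows not incident to $Z$. In particular, $\nabla$ has a quadratic triangulation.
\end{theorem}

\begin{proof}
We use induction on the number of triples that occur as neighbourhoods of vertices in $Z$. If $Z$ is empty, apply Proposition~\ref{prop:planar}. Otherwise fix one such triple $S$, and let $z_1,\dots,z_q$ be the vertices in $Z$ with neighbourhood $S$.

Draw $\Gamma^Z$ on the sphere. The triangle on $S$ divides the sphere into two closed discs. Every vertex and edge of $\Gamma-Z$ lies in one of them, and so does the triangle of every other vertex in $Z$. This distributes $\Gamma-\{z_1,\dots,z_q\}$ between two edge-disjoint subgraphs $\Gamma^1$ and $\Gamma^2$ that meet in $S$; the edges inside $S$ go to $\Gamma^1$. Let $Z_i$ be the part of $Z$ in $\Gamma^i$.

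Form $\nabla^i$ and $\pi_i$ as in Section~\ref{sec:gluing}. The graph $(\widehat\Gamma^i)^{Z_i}$ is planar, since the new vertex can be drawn in the opposite disc. The vertices of $Z_i$ are still flexible. By induction, $\nabla^i$ has a $2$-local order whose standard multisets are balanced at all arrows not incident to $Z_i$. These include the coordinates of $\pi_i$.

For a flow $x\in\nabla$, let $s_j\in\R^S$ be the vector of net inflows at $S$ along the arrows of $\Gamma^1$ and the arrows at $z_1,\dots,z_j$. The coordinate sum of $s_j$ does not depend on $x$. Passing to these coordinates identifies $\nabla$, together with its lattice points, with the set of tuples
\[
\bigl(x_1,\ (s_0,s_1),\ (s_1,s_2),\ \dots,\ (s_{q-1},s_q),\ x_2\bigr)
\]
such that
\[
x_i\in\nabla^i,\qquad\pi_1(x_1)=s_0,\qquad s_j-s_{j-1}\in\Pi_{z_j},\qquad\pi_2(x_2)=s_q.
\]
For large $B$, the pair $(s_{j-1},s_j)$ ranges in a polytope $X_j$ of the kind in Proposition~\ref{prop:column}. Now glue $\nabla^1,X_1,\dots,X_q,\nabla^2$ in this order, by Lemma~\ref{lem:glue} with $D=2$. After each step the projection of a standard multiset to the last piece is standard. It is therefore balanced at the coordinates needed in the next step. In the end the projections to $\nabla^1$ and $\nabla^2$ are standard, which gives the balancing property.
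\end{proof}

Replacing $\nabla$ by $k\nabla$ replaces $\Pi_z$ by $k\Pi_z$, which is not a unit triangle when $k\ge2$. This proves Theorem~\ref{thm:intro2}~(ii).

\section{Quivers with three supply vertices}\label{sec:supply}

In this section quivers are acyclic, and the only bounds are $x\ge0$. We show that the internal structure of the quiver can be ignored.

\begin{lemma}\label{lem:transit}
Let $v$ be a vertex of weight zero, with incoming arrows $a_1,\dots,a_p$ and outgoing arrows $b_1,\dots,b_q$. Form $Q'$ by deleting $v$ and adding an arrow $c_{ij}$ from $a_i^-$ to $b_j^+$ for all $i,j$. If $\nabla(Q',\theta)$ has a $D$-local order, then so does $\nabla(Q,\theta)$.
\end{lemma}

\begin{proof}
A flow $x'$ on $Q'$ maps to a flow on $Q$, whose values on the $a_i$ and the $b_j$ are the row and column sums of the matrix $(x'(c_{ij}))$. Call $x'$ \emph{non-crossing} if there are no $i<i'$ and $j>j'$ such that $x'(c_{ij})$ and $x'(c_{i'j'})$ are both positive. By the north-west corner rule, every non-negative integer flow $x$ on $Q$ that is conserved at $v$ has a unique non-negative non-crossing preimage $\hat x$, and $\hat x$ is integral. Among the non-negative preimages, $\hat x$ is the only one that minimizes the linear function
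\[
L(x')=-\sum_{i,j}ij\,x'(c_{ij}).
\]

Let $w$ represent the given order, and take the order on $\nabla(Q,\theta)$ defined by $L(\hat x)$ and $w(\hat x)$. For a multiset $U$ with sum $y$ we have $\sum_{x\in U}L(\hat x)\ge L(\hat y)$. Equality holds if and only if $\sum_{x\in U}\hat x=\hat y$, that is, if and only if $\hat x+\hat x'$ is non-crossing for all $x,x'\in U$.

By normality, $\hat y$ is a sum of $|U|$ lattice points of $\nabla(Q',\theta)$, and in any such sum all terms are non-crossing. So the minimizers of the first function correspond bijectively to these decompositions of $\hat y$. Therefore $U$ is standard if and only if the above condition on pairs holds and $\{\hat x\mid x\in U\}$ is standard. Both conditions can be checked on sets of at most $D$ distinct elements.
\end{proof}

\begin{lemma}\label{lem:parallel}
Let $Q'$ be obtained from $Q$ by merging two parallel arrows into one arrow $a$. If $\nabla(Q',\theta)$ has a $D$-local order, then so does $\nabla(Q,\theta)$.
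\end{lemma}

\begin{proof}
The lattice points of $\nabla(Q,\theta)$ are the pairs $(x,t)$, where $x$ is a lattice point of $\nabla(Q',\theta)$ and $t$ is an integer with $0\le t\le x(a)$. Let $w$ represent the given order, and let $n$ be an injective integer function of $x$. Take the order defined by $w(x)$, $n(x)t$ and $t^2$.

In a given fiber, every multiset of first components with the correct cardinality and sum occurs. So the first function is minimal exactly when the first components form a standard multiset. Given these, the second function is minimal exactly when, for all members $(x,t)$ and $(x',t')$ with $n(x)<n(x')$, we have $t=x(a)$ or $t'=0$. This determines the total of $t$ over each $x$. The third function is then minimal exactly when members with the same $x$ have values of $t$ that differ by at most one. These three conditions determine the multiset, and they can be checked on sets of at most $D$ distinct elements.
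\end{proof}

\begin{proposition}\label{prop:reduction}
Let $R$ be the bipartite quiver on the supply and demand vertices of $(Q,\theta)$ that has one arrow from a supply vertex $v$ to a demand vertex $w$ whenever $Q$ has a directed path from $v$ to $w$. If $\nabla(R,\theta)$ has a $D$-local order, then so does $\nabla(Q,\theta)$.
\end{proposition}

\begin{proof}
For each supply vertex add a new vertex with one arrow towards it, and for each demand vertex add a new vertex with one arrow from it. Move the weights to the new vertices. The flow on the new arrows is constant, so the polytope does not change. All old vertices now have weight zero. Eliminating them one by one as in Lemma~\ref{lem:transit}, and then merging parallel arrows, we arrive at $R$. The claim follows from Lemmas~\ref{lem:transit} and~\ref{lem:parallel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro1}]
By Proposition~\ref{prop:reduction} and Section~\ref{sec:orders}, it suffices to find a $3$-local, respectively $2$-local, order on $\nabla(R,\theta)$. Let $n$ be the number of demand vertices. We regard $\nabla(R,\theta)$ as a flow polytope on $K_{3,n}$. Missing supply vertices are added with weight zero, missing arrows get both bounds equal to zero, and the other arrows get a large upper bound.

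(i) The graph $K_{3,n}$ has no $K_5$ minor. Indeed, two of the five branch sets would avoid the class of size three, so they would be single non-adjacent vertices. Now apply Theorem~\ref{thm:K5}.

(ii) For a demand vertex $z$, the polygon $\Pi_z$ is, up to sign, a face of $\theta(z)\,\mathrm{conv}(e_1,e_2,e_3)$. So $z$ is flexible if $\theta(z)\ge2$. Hence there is a set $Z$ of flexible demand vertices that omits at most two demand vertices. The graph $(K_{3,n})^Z$ is a subgraph of $K_5$ minus an edge, so it is planar. Now apply Theorem~\ref{thm:claws}.
\end{proof}

By reversing all arrows, the roles of supply and demand can be exchanged in Theorem~\ref{thm:intro1}.

\section{Consequences for toric ideals}

The orders constructed above do not depend on the field $K$. By Section~\ref{sec:orders} we obtain the following.

\begin{corollary}\label{cor:ideals}
\begin{itemize}
\item[(i)] In the situation of Theorem~\ref{thm:intro1}~(i) or Theorem~\ref{thm:intro2}~(i), the toric ideal has an initial ideal generated by square-free monomials of degree at most three.
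\item[(ii)] In the situation of Theorem~\ref{thm:intro1}~(ii), Theorem~\ref{thm:intro2}~(ii) or Theorem~\ref{thm:claws}, the toric ideal has an initial ideal generated by square-free quadratic monomials. In particular, the toric ring is Koszul.
\end{itemize}
\end{corollary}

\begin{corollary}\label{cor:transport}
The toric ideal of every $3\times n$ transportation polytope has a Gr\"obner basis of degree at most three. If at most two column sums equal one, the polytope has a quadratic triangulation. This applies to all proper multiples of $3\times n$ transportation polytopes, and to $T(3,s)$ for every $s$.
\end{corollary}

For $s\ge2$ not divisible by three, $T(3,s)$ is a smooth reflexive polytope of dimension $2s-2$. So the strongest form of the conjecture of B\o gvad and Sturmfels holds for this whole series.

For three supply vertices, Theorem~\ref{thm:intro1} determines exactly which demands guarantee a positive answer to Question~\ref{q}~(ii) and~(iii). We use that quadratic generation passes to faces, and that the toric ideal of $B_3$ is generated by one cubic.

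\begin{corollary}\label{cor:iff}
Let $c_1,\dots,c_n$ be positive integers. Consider all polytopes $\nabla(Q,\theta)$ with at most three supply vertices whose demand vertices have the weights $c_1,\dots,c_n$. The following are equivalent:
\begin{itemize}
\item[(i)] At most two of the $c_j$ equal one.
\item[(ii)] All these polytopes have quadratic triangulations.
\item[(iii)] All their toric ideals have quadratic Gr\"obner bases.
\item[(iv)] All their toric ideals are generated by quadrics.
\end{itemize}
\end{corollary}

\begin{proof}
Only (iv)$\Rightarrow$(i) remains to be shown. Suppose that $c_1=c_2=c_3=1$, and take the transportation polytope with row sums $1+c_4+\dots+c_n$, $1$, $1$. The tables whose columns $4,\dots,n$ are supported in the first row form a face equivalent to $B_3$.
\end{proof}

\begin{example}\label{ex:four}
Theorem~\ref{thm:intro1}~(ii) fails for four supply vertices. Take row sums $1,1,1,1$ and column sums $1,1,2$. The tables whose last row is supported in the last column form a face equivalent to $B_3$.
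\end{example}

We return to low dimensions. By \cite[Proposition 2.2]{dj}, a flow polytope of dimension $d$ is equivalent to one on a graph with $\chi=d$. Since $\chi(K_5)=6$, Theorem~\ref{thm:K5} gives:

\begin{corollary}
The toric ideal of a flow polytope of dimension at most five has an initial ideal generated by square-free monomials of degree at most three.
\end{corollary}

\begin{remark}\label{rem:dim4}
Theorem~\ref{thm:claws} also explains \cite[Theorem 6.4]{dj}, by which $B_3$ is the only flow polytope of dimension at most four without a quadratic triangulation. By Kuratowski's theorem, a graph with $\chi\le4$ is planar, or it is a subdivision of $K_{3,3}$ together with edges that lie on no cycle. So by Proposition~\ref{prop:planar} only four-dimensional flow polytopes on $K_{3,3}$ need to be considered. If some vertex $z$ is flexible, take $Z=\{z\}$. If none is, the polytope lies in a unit cube, and it is a simplex or $B_3$ by \cite[Proposition 5.2]{dj}.
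\end{remark}

\begin{remark}
The restriction to three vertices enters through Lemma~\ref{lem:balanced}~(ii). That lemma is false for $m=4$, because
\[
(1,1,0,0)+(0,0,1,1)=(1,0,1,0)+(0,1,0,1).
\]
We do not know whether all smooth $4\times n$ transportation polytopes have quadratic triangulations. Nor do we know this for the smooth $3\times n$ transportation polytopes with three or more unit column sums.
\end{remark}

\end{document}
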